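\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
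\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}

\title{Motives and Fano visitors in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bondal asked whether the derived category of every smooth projective variety $X$ embeds into that of a smooth Fano variety. A necessary condition is that the noncommutative motive of $X$ be a summand of the motive of a Fano variety. We prove a converse in every positive characteristic: it suffices that the motive of $X$ be a summand of a sum of copies of the motive of a smooth Fano variety $Y$ of index at least two with $H^{>0}(Y,\cO_Y)=0$. We apply this to moduli spaces of vector bundles on curves and to hosts of complete intersections. In positive characteristic, Bondal's question then has an affirmative answer for every rational threefold. The same holds for every variety built from symmetric products of curves, Jacobians and complete intersections by products, projective bundles and blow-ups.
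\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$, and write $M$ for the moduli space of stable bundles on $C$ of rank $r\geq2$ with a fixed determinant of degree prime to $r$. Ramanan showed that $M$ is a Fano manifold of index two \cite{Ram}.

For $r=2$, Narasimhan \cite{Nar} and Fonarev--Kuznetsov \cite{FK} found $\D(C)$ inside $\D(M)$. Lee and Narasimhan \cite{LN} did the same for the second symmetric product of a non-hyperelliptic curve with $g\geq16$. The decomposition of $\D(M)$ conjectured in \cite{LN} is now a theorem (cf.\ \cite{TT,XY,Tev}). In higher rank, Lee and Moon \cite{LM} embedded every symmetric product of $C$, and Xu \cite{Xu} constructed many further components. These results provide some of the main examples for the following question.

\begin{ques}[Bondal]
Let $X$ be a smooth projective variety. Is there a smooth Fano variety $Z$ with a fully faithful functor $\D(X)\to\D(Z)$?
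\end{ques}

When there is, $X$ is called a \emph{Fano visitor} and $Z$ a \emph{Fano host}. Over $\CC$ the known visitors also include complete intersections \cite{KKLL}, general Enriques surfaces \cite{Kuz}, certain determinantal varieties \cite{BBF} and certain K3 surfaces \cite{Ara}; see also \cite{KL}. Each of these hosts comes from the particular geometry of its visitor. The constructions do not apply to an arbitrary projective bundle over $\PP^n$, or to the blow-up of $\PP^3$ along an arbitrary smooth curve.

In positive characteristic we give a general criterion, which depends only on the motive of $X$. It uses two definitions.

\begin{defi}
A smooth and proper dg category $\cA$ is \emph{dominated} by another one $\cB$ if there are finitely many functors $\Phi_i:\cA\to\cB$ and $\Psi_i:\cB\to\cA$ such that
$$[\id_\cA]=\sum_i[\Psi_i\Phi_i]\quad\text{in } K_0(\Fun(\cA,\cA)).$$
\end{defi}

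For $\cA=\D(X)$ this is an identity for the class of the diagonal in $K_0(X\times X)$. It says that the integral noncommutative motive of $\cA$ is a summand of a finite sum of copies of that of $\cB$ (cf.\ \cite{Tab}). A visitor is always dominated by its host.

\begin{defi}
For $m\geq1$, let $\fF_m$ be the class of smooth projective varieties $Y$ such that $H^i(Y,\cO_Y)=0$ for $i>0$ and $-K_Y$ is a sum of $m$ ample divisors. Define $\fF_0$ in the same way, asking instead that $-K_Y$ be nef and big.
\end{defi}

These classes contain the point and are closed under products. The vanishing condition is automatic over $\CC$, but not in positive characteristic \cite{WW}. Our main result is the following.

\begin{theo}\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $m\geq0$. Let $\cA$ be a smooth and proper dg category over $k$ which is dominated by $\D(Y)$ for some $Y\in\fF_{m+1}$. Then $\cA$ embeds fully faithfully into $\D(Z)$ for some $Z\in\fF_m$.
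\end{theo}

Thus domination by a member of $\fF_2$ produces a smooth Fano host, and domination by a member of $\fF_1$ produces a smooth weak Fano host. Moreover, $\cA$ has a host in every $\fF_m$ if and only if it is dominated by a member of every $\fF_m$.

The index of $M$ is exactly what is needed for the case $m=1$, and we obtain the following answer to Bondal's question.

\begin{theo}\label{examples}
Over an algebraically closed field of positive characteristic, the following smooth projective varieties are Fano visitors.
\begin{enumerate}
\item Every variety of dimension at most three which is birational to a product of curves and smooth complete intersections. In particular, every rational threefold.
\item Every variety obtained from smooth complete intersections, curves, their symmetric products, their Jacobians and the moduli spaces $M$ by finitely many of the following operations:
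\begin{itemize}
\item taking a product;
\item taking the projective bundle of an arbitrary vector bundle;
\item blowing up a smooth subvariety which is abstractly isomorphic to a variety already obtained;
\item passing from $X'$ to a smooth projective $X$, given $f:X'\to X$ with $Rf_*\cO_{X'}\cong\cO_X$.
\end{itemize}
\end{enumerate}
\end{theo}

The geometric step of the proof shows that a line bundle on a Fano variety can have an essentially arbitrary complex as its direct image.

\begin{prop}\label{key}
Assume $p>0$. Let $Y\in\fF_{m+1}$, and let $E\in\D(Y)$ have class zero in $K_0(Y)$. Then there are $Z\in\fF_m$, a morphism $f:Z\to Y$, a line bundle $\xi$ on $Z$ and an integer $s$ such that
$$Rf_*\cO_Z\cong\cO_Y,\qquad Rf_*\xi^{-1}=0,\qquad Rf_*\xi\cong E[s].$$
\end{prop}

This lets us glue two categories at the cost of one ample summand of $-K_Y$. The categorical step shows that domination can be turned into an embedding while paying this cost only once on $Y$.

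The idea of realizing a gluing inside a projective bundle is due to Orlov \cite{Orl16}, whose varieties are in general not Fano. Homogeneous bundles special to characteristic $p$ were used to construct unusual Fano varieties by Lauritzen--Rao \cite{LR} and Totaro \cite{Tot}. We pass from $K$-theory classes to objects by a theorem of Thomason \cite{Tho}.

\begin{rema}
We do not settle Bondal's question in general. We do not know whether every smooth projective variety is dominated by a member of $\fF_2$. Our method also gives no new Fano host over $\CC$. The characteristic enters the proof of Theorem \ref{main} only through Lemma \ref{acyclic}, but that lemma rests on a non-split surjection of representations of $GL_2$.
\end{rema}

\medskip
\noindent\textbf{Conventions.}
The field $k$ is algebraically closed of characteristic $p>0$. Varieties are connected, and $\D(X)$ is the bounded derived category of coherent sheaves with its dg enhancement. A \emph{category} is a smooth, proper, pretriangulated and idempotent complete dg category over $k$. Functors and tensor products are taken in the Morita sense, and $\Hom$ denotes the complex of morphisms. An \emph{embedding} is a fully faithful functor.

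We have $\Fun(\cA,\cB)\simeq\cA^{op}\otimes\cB$ and $\Fun(\D(X),\D(Y))\simeq\D(X\times Y)$, and every functor $\Phi$ has a left adjoint and a right adjoint $\Phi^R$ (cf.\ \cite{Toe,TV}). In particular, components of semiorthogonal decompositions are admissible and can be mutated \cite{BK}.

Projective bundles parametrize quotients. We write line bundles additively when convenient, and often omit pullbacks.

\section{Construction of functors}

We first recall the gluing of categories (cf.\ \cite[\S4]{KuL}, \cite[\S3]{Orl16}). For a functor $N:\cB\to\cA$, let $\langle\cA,\cB\rangle_N$ be the category of triples $(a,b,u)$ with $a\in\cA$, $b\in\cB$ and $u:a\to Nb$. Its morphisms are
\begin{equation}\label{hom}
\Hom\big((a,b,u),(a',b',u')\big)=\fib\big(\Hom(a,a')\oplus\Hom(b,b')\to\Hom(a,Nb')\big),
\end{equation}
where $(f,g)$ is sent to $u'f-N(g)u$. This category is smooth and proper. It has a semiorthogonal decomposition $\langle\cA,\cB\rangle$, given by the triples $(a,0,0)$ and $(0,b[1],0)$, in which $\Hom(a,b)=\Hom(a,Nb)$.

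Conversely, let $\alpha:\cA\to\cC$ and $\beta:\cB\to\cC$ be embeddings with $\Hom(\beta b,\alpha a)=0$ for all $a,b$. Then their images generate a copy of $\langle\cA,\cB\rangle_N$ with $N=\alpha^R\beta$. Every bimodule whose values have finite-dimensional total cohomology is of the form $\Hom(a,Nb)$, so we may also glue along such bimodules.

\begin{lemm}\label{extend}
Let $i:\cA\to\cA'$ and $j:\cB\to\cB'$ be embeddings. Then $\langle\cA,\cB\rangle_N$ embeds into $\langle\cA',\cB'\rangle_{N'}$ for $N'=iNj^R$. If $[N]=0$, then $[N']=0$.
\end{lemm}

\begin{proof}
We have $i^RN'j\cong N$, and $N\mapsto iNj^R$ is an exact functor.
\end{proof}

A triangulated subcategory is \emph{dense} if every object of the ambient category is a summand of one of its objects.

\begin{theo}[{\cite[Theorem 2.1]{Tho}}]\label{thomason}
Let $\cT$ be a strictly full dense triangulated subcategory of an essentially small triangulated category $\cD$. An object of $\cD$ lies in $\cT$ if and only if its class lies in the image of $K_0(\cT)\to K_0(\cD)$.
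\end{theo}

Call a functor $\cB\to\cA$ \emph{elementary} if it has the form $a_0\otimes\Hom(b_0,-)$. Since $\Fun(\cB,\cA)\simeq\cB^{op}\otimes\cA$, the triangulated subcategory generated by the elementary functors is dense.

Our first construction makes the class of a gluing functor vanish. Let $\cE_1$ be the category generated by an exceptional pair $(e_1,e_2)$ with $\Hom(e_1,e_2)=k$, and put $\cE_0=\cE_1\otimes\D(\PP^1)$.

\begin{lemm}\label{zero}
Every gluing $\langle\cA,\cB\rangle_N$ embeds into a gluing $\langle\cA\otimes\cE_0,\cB\rangle_{N'}$ with $[N']=0$.
\end{lemm}

\begin{proof}
In $\cE_0$, put $e=e_1\otimes\cO$ and $w_x=e_2\otimes\cO_x$ for $x\in\PP^1$. The object $e$ is exceptional, and
$$\Hom(e,w_x)=k,\quad\Hom(w_x,e)=0,\quad\Hom(w_0,w_\infty)=0,\quad[w_0]=[w_\infty].$$
Define $N'b=Nb\otimes(w_0\oplus w_\infty[1])$. Then $[N']=0$. Consider the functors
$$\alpha(a)=(a\otimes e,0,0),\qquad\beta(b)=(Nb\otimes w_0,\,b,\,u_b),$$
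where $u_b$ is the inclusion of the first summand.

The functor $\alpha$ is an embedding because $e$ is exceptional. In the formula \eqref{hom} for $\Hom(\beta b,\beta b')$, the summand $\Hom(Nb\otimes w_0,Nb'\otimes w_0)$ maps isomorphically onto $\Hom(Nb\otimes w_0,N'b')$. Hence the projection to $\Hom(b,b')$ is an isomorphism, and $\beta$ is an embedding.

The same formula gives $\Hom(\beta b,\alpha a)=\Hom(Nb\otimes w_0,a\otimes e)=0$. It also gives an isomorphism of bimodules
$$\Hom(\alpha a,\beta b)\cong\Hom(a,Nb)\otimes\fib(k\to k\oplus k[1])\cong\Hom(a,Nb).$$
So the images of $\alpha$ and $\beta$ generate $\langle\cA,\cB\rangle_N$.
\end{proof}

The second construction removes a gluing functor of class zero by adding exceptional objects.

\begin{lemm}\label{orth}
If $[N]=0$, then $\langle\cA,\cB\rangle_N$ embeds into a gluing $\langle\cA\oplus\cB,\cE\rangle$, where $\cA\oplus\cB$ is the orthogonal sum and $\cE$ has a full exceptional collection.
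\end{lemm}

\begin{proof}
By Theorem \ref{thomason}, $N$ is an iterated extension of finitely many elementary functors. We use induction on their number, the case $N=0$ being clear. Choose a morphism
$$\varphi:a_0\otimes V\to N,\qquad V=\Hom(b_0,-),$$
whose cone $N_1$ is an extension of fewer elementary functors.

Let $\cA'=\langle\cA,e\rangle$ be the gluing of $\cA$ with one exceptional object $e$ such that $i^Re=a_0$, where $i:\cA\to\cA'$ is the inclusion. Define $\widetilde N:\cB\to\cA'$ as the homotopy pushout of
$$iN\xleftarrow{\ \varphi\ }ia_0\otimes V\longrightarrow e\otimes V,$$
the right arrow being the counit. Applying $\Hom(e,-)$ shows that $\Hom(e,\widetilde N(-))\cong V$, with evaluation map the natural morphism $e\otimes V\to\widetilde N$. Applying $i^R$ shows that $i^R\widetilde N\cong N$, and that this evaluation map becomes $\varphi$.

Now put $\cD=\langle\cA',\cB\rangle_{\widetilde N}=\langle\cA,e,\cB\rangle$. Its first and last components generate $\langle\cA,\cB\rangle_N$. The left mutation $L_eb=\cone(e\otimes\Hom(e,b)\to b)$ gives
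$$\cD=\langle\cA,L_e\cB,e\rangle,$$
and the gluing functor between $\cA$ and $L_e\cB\simeq\cB$ is $\cone(\varphi)=N_1$. Hence $\cD$ is a gluing of $\langle\cA,\cB\rangle_{N_1}$ with one exceptional object. The induction hypothesis and Lemma \ref{extend} finish the proof.
\end{proof}

The third construction turns a retraction into an embedding.

\begin{lemm}\label{retract}
Let $\Phi:\cA\to\cC$ and $\Psi:\cC\to\cA$ satisfy $\Psi\Phi\cong\id_\cA$. Then $\cA$ embeds into a gluing of $\cC$ with itself.
\end{lemm}

\begin{proof}
Fix an isomorphism $\Psi\Phi\cong\id$. Glue two copies of $\cC$ along the homotopy fibre product of bimodules
$$N(a,b)=\Hom(a,\Phi\Psi b)\times_{\Hom(\Psi a,\Psi b)}\Hom(\Phi\Psi a,b),$$
where both maps are given by applying $\Psi$.

For $x,x'\in\cA$, write $\Delta=\Hom(x,x')$ and $T=\Hom(\Phi x,\Phi x')$. The two functors give morphisms of bimodules $\iota:\Delta\to T$ and $\rho:T\to\Delta$ with $\rho\iota\cong\id$. We have $N(\Phi x,\Phi x')\cong T\times_\Delta T$, both maps to $\Delta$ being $\rho$. The morphism of bimodules $(\iota,\iota):\Delta\to T\times_\Delta T$ provides elements $u_x\in N(\Phi x,\Phi x)$ which are natural in $x$. It therefore defines a functor
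$$\widehat\Phi(x)=(\Phi x,\Phi x,u_x).$$
By \eqref{hom}, $\Hom(\widehat\Phi x,\widehat\Phi x')$ is the fibre of a map $T\oplus T\to T\times_\Delta T$.

We compute this map on cohomology. As $\rho$ is split surjective, the cohomology of $T\times_\Delta T$ is the space of pairs $(v,w)$ of classes in $H^*(T)$ with $\rho v=\rho w$. The map is
$$(f,g)\mapsto(f-\iota\rho g,\ \iota\rho f-g).$$
Write $f=\iota f_0+f'$ and $g=\iota g_0+g'$ with $f',g'\in\ker\rho$. The image of $(f,g)$ is then
$$\big(\iota(f_0-g_0)+f',\ \iota(f_0-g_0)-g'\big).$$
So the map is surjective, and its kernel consists of the pairs $(\iota f_0,\iota f_0)$. This says that $\widehat\Phi$ is fully faithful.
\end{proof}

\section{Geometry of projective bundles}

This section proves Proposition \ref{key}. Fix $Y\in\fF_{m+1}$ and write
$$-K_Y=L+A,\qquad A=A_1+\dots+A_m,$$
with $L$ and all $A_i$ ample. If $m=0$, then $A=0$.

\subsection{Complexes of line bundles}

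An \emph{$L$-complex} is a bounded complex whose terms are finite direct sums of powers of $L$.

\begin{lemm}\label{Lcomplex}
Every $E\in\D(Y)$ with $[E]=0$ is isomorphic to an $L$-complex.
\end{lemm}

\begin{proof}
Let $\cT$ be the full subcategory of objects isomorphic to $L$-complexes. By Theorem \ref{thomason}, it suffices to show that $\cT$ is triangulated and dense.

Choose finitely many sections of a positive power of $L$ without common zero. The Koszul complex of their $t$-th powers gives an $L$-complex $R_t$ quasi-isomorphic to $\cO_Y$ which involves only $L^{-j}$ with $j\geq t$. Let $E_1,E_2$ be $L$-complexes. For $t\gg0$, Serre vanishing shows that there are no higher Ext groups from the terms of $E_1\otimes R_t$ to those of $E_2$. Every morphism $E_1\to E_2$ in $\D(Y)$ is thus represented by a chain map $E_1\otimes R_t\to E_2$, whose cone is an $L$-complex. So $\cT$ is triangulated.

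Any $E\in\D(Y)$ has a bounded above resolution by finite sums of powers of $L$. Cutting it off in degree $-t\ll0$ gives a triangle $E'\to E\to S[t+1]$, with $E'$ an $L$-complex and $S$ a coherent sheaf. Since $Y$ is smooth, the second arrow vanishes for large $t$. Then $E$ is a summand of $E'$.
\end{proof}

\subsection{Cones}

Let $E^\bullet$ be an $L$-complex in degrees $0,\dots,\ell$ which involves only $L^j$ with $0\leq j\leq d$, where $d\geq1$. If $Y$ is a point, we regard all terms as sums of $L^0$. In every case, the differential has no nonzero entry $L^j\to L^{j'}$ with $j'<j$.

For $n\geq d$, let $h$ be the hyperplane class of $\PP^n$, and consider
$$W=\PP_{Y\times\PP^n}\big((L\boxtimes\cO(1))\oplus\cO^{\oplus n}\big),\qquad\pi:W\to Y.$$
Its tautological class $H$ is nef, and
\begin{equation}\label{KW}
-K_W=A+(n+1)H+nh.
\end{equation}
Put $\cL=\cO(H-h)$. The first summand of the bundle defines a nonzero morphism $t:\pi^*L\to\cL$.

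Replace each $L^j$ in $E^\bullet$ by $\cL^j$, and each entry $\sigma:L^j\to L^{j'}$ of the differential by $t^{j'-j}\sigma$. This rule respects composition, so it gives a complex $\widetilde E^\bullet$ on $W$.

\begin{lemm}\label{cone}
We have $R\pi_*\widetilde E^\bullet\cong E^\bullet$ and $R\pi_*\cO(-h)=0$.
\end{lemm}

\begin{proof}
The morphisms $t^j$ form a chain map $\pi^*E^\bullet\to\widetilde E^\bullet$. For $0\leq j\leq d$, the derived direct image of $\cL^j$ on $Y\times\PP^n$ is
$$\bigoplus_{i=0}^j\big(L^{j-i}\boxtimes\cO(-i)\big)\otimes\Sym^i(k^n),$$
and $t^j$ is the inclusion of the summand with $i=0$. The line bundles $\cO(-i)$ on $\PP^n$ have no cohomology for $1\leq i\leq n$. Hence $L^j\to R\pi_*\cL^j$ is an isomorphism, and both assertions follow.
\end{proof}

Passing to $W$ has used up the summand $L$ of $-K_Y$. In exchange, the complex now involves only $H$ and $h$, whose coefficients in \eqref{KW} grow with $n$.

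\subsection{An acyclic bundle}

Let $G$ be the Grassmannian of two-dimensional quotients of $k^n$. Let $Q$ be the universal quotient and $\eta=\det Q$, so that $-K_G=n\eta$. Put
$$P=\Sym^{2p-2}Q\otimes\eta^{1-p}.$$

\begin{lemm}\label{acyclic}
Let $n\geq p+1$. Then $H^i(G,P)=0$ for all $i$, and there is an exact sequence of vector bundles
$$0\to P_0\to P\to\cO_G\to0.$$
The bundle $P_0$ has rank $2p-2$ and trivial determinant, and $P_0\otimes\eta^{p-1}$ is globally generated.
\end{lemm}

\begin{proof}
The cohomology of $P$ is that of the line bundle $\cO(2p-2)\otimes\eta^{1-p}$ on $\PP_G(Q)$. The natural morphism $\PP_G(Q)\to\PP^{n-1}$ is a $\PP^{n-2}$-bundle, and this line bundle has degree $1-p$ on its fibres. Since $1\leq p-1\leq n-2$, all its direct images vanish.

Let $\mathrm{Fr}$ be the absolute Frobenius of $G$. Taking $p$-th powers gives a morphism $\mathrm{Fr}^*Q\to\Sym^pQ$, and hence a morphism
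$$\mathrm{Fr}^*Q\otimes\Sym^{p-2}Q\to\Sym^{2p-2}Q.$$
In a local basis $x,y$ of $Q$, its image is spanned by all monomials except $x^{p-1}y^{p-1}$. The cokernel is thus the line bundle associated with a character of $GL_2$. Restriction to the diagonal torus shows that this character is $\det^{p-1}$, so the cokernel is $\eta^{p-1}$.

Twisting by $\eta^{1-p}$ gives the exact sequence. The bundle $P$ has rank $2p-1$ and trivial determinant. Finally, $P_0\otimes\eta^{p-1}$ is a quotient of the globally generated bundle $\mathrm{Fr}^*Q\otimes\Sym^{p-2}Q$.
\end{proof}

This sequence lets us replace a complex by a single vector bundle.

\begin{lemm}\label{bundle}
Let $n\geq p+1$, and let $F^\bullet$ be a complex of vector bundles on $W$ in degrees $0,\dots,\ell$. There is a vector bundle $\cV_0$ on $W\times G^\ell$ whose derived direct image on $W$ is $F^\bullet$. It has a filtration with graded pieces
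$$F^i\otimes P_0^{\boxtimes i},\qquad0\leq i\leq\ell,$$
where the copies of $P_0$ are pulled back from $i$ distinct factors of $G^\ell$.
\end{lemm}

\begin{proof}
There is nothing to prove for $\ell=0$. For $\ell\geq1$, consider on $W\times G$ the complex
$$F^0\to\cdots\to F^{\ell-2}\to F^{\ell-1}\oplus(F^\ell\boxtimes P)\to F^\ell.$$
The new summand receives the zero map and maps to $F^\ell$ through $P\to\cO_G$. The pullback of $F^\bullet$ is a subcomplex, and the quotient is a shift of $F^\ell\boxtimes P$. By Lemma \ref{acyclic} and $R\Gamma(G,\cO_G)=k$, the derived direct image of the new complex is $F^\bullet$.

The last differential is now surjective. Its kernel $F'$ is a vector bundle which fits into an exact sequence
$$0\to F^\ell\boxtimes P_0\to F'\to F^{\ell-1}\to0.$$
The new complex is quasi-isomorphic to $F^0\to\cdots\to F^{\ell-2}\to F'$, which is shorter. Repeating this step $\ell$ times gives $\cV_0$ and its filtration.
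\end{proof}

\subsection{The anticanonical class}

We can now construct the host. By Lemma \ref{Lcomplex}, the next statement contains Proposition \ref{key}.

\begin{prop}\label{host}
The conclusion of Proposition \ref{key} holds for every $L$-complex $E$. In particular, when $Y$ is a point it holds for every $E$ and every $m$.
\end{prop}

\begin{proof}
We may shift $E$. We may also twist it by a power of $L$, since such a twist can be absorbed into $\xi$. So assume that $E=E^\bullet$ is as in \S3.2, and take $n\geq\max(d,p+1)$.

Apply Lemma \ref{bundle} to $\widetilde E^\bullet$, and put
$$B=W\times G^\ell,\qquad\cV=\cV_0\oplus\cO(-h)^{\oplus(m+2)},\qquad Z=\PP_B(\cV).$$
Let $\xi$ be the tautological line bundle and $f:Z\to Y$ the projection. Then $Z$ is smooth and projective and $Rf_*\cO_Z\cong\cO_Y$, so $H^{>0}(Z,\cO_Z)=0$. The rank $r$ of $\cV$ is at least $m+2$, so $Rf_*\xi^{-1}=0$. Lemmas \ref{cone} and \ref{bundle} give $Rf_*\xi\cong E$.

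It remains to choose $n$. Let $\eta_1,\dots,\eta_\ell$ be the pullbacks of $\eta$ from the factors of $G^\ell$, and put
$$D=dh+(p-1)(\eta_1+\dots+\eta_\ell).$$
The line bundles $\cL^j(dh)=\cO(jH+(d-j)h)$ for $0\leq j\leq d$ are nef, and so is $\cO((d-1)h)$. By Lemmas \ref{acyclic} and \ref{bundle}, $\cV(D)$ is an iterated extension of globally generated bundles twisted by nef line bundles. Hence $\cV(D)$ is nef, that is, $\zeta=\xi+D$ is nef on $Z$.

The same filtration shows that
$$\det\cV(D)=aH+bh+\sum_jc_j\eta_j,$$
where $r$, $a$, $b$ and the $c_j$ \emph{do not depend on $n$}. From \eqref{KW} we obtain
\begin{equation}\label{KZ}
-K_Z=r\zeta+A+(n+1-a)H+(n-b)h+\sum_j(n-c_j)\eta_j.
\end{equation}
Take $n$ so large that the coefficients of $H$, $h$ and all $\eta_j$ are at least $m+2$.

The sum of a nef, relatively ample class and the pullback of an ample class is ample. Apply this to $W\to Y\times\PP^n$ and then to $Z\to B$. It follows that an ample class from $Y$, plus a combination of $\zeta,H,h,\eta_1,\dots,\eta_\ell$ with positive coefficients, is ample on $Z$.

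If $m\geq1$, we distribute the coefficients in \eqref{KZ} among $A_1,\dots,A_m$. This writes $-K_Z$ as a sum of $m$ ample divisors.

If $m=0$, then \eqref{KZ} is nef. The divisor $H-h-L$ is effective, being the zero locus of $t$. Subtracting it from \eqref{KZ} leaves an ample class, so $-K_Z$ is big.
\end{proof}

\section{Semiorthogonal decompositions}

We say that a category \emph{has a host in $\fF_m$} if it embeds into $\D(Z)$ for some $Z\in\fF_m$. This property is preserved by tensor products. We begin with decompositions having two components.

\begin{theo}\label{two}
If $\cA$ and $\cB$ have hosts in $\fF_{m+1}$, then every gluing of $\cA$ and $\cB$ has a host in $\fF_m$.
\end{theo}

\begin{proof}
First let $Y_1,Y_2\in\fF_{m+1}$, and let $E\in\D(Y_1\times Y_2)$ be the kernel of a functor $N:\D(Y_2)\to\D(Y_1)$. Suppose that $[E]=0$, or that $Y_1$ and $Y_2$ are both points. Take $f:Z\to Y_1\times Y_2$, $\xi$ and $s$ as in Propositions \ref{key} and \ref{host}. Let $f_1,f_2$ be the components of $f$, and put
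$$\alpha(a)=f_1^*a,\qquad\beta(b)=f_2^*b\otimes\xi[-s].$$
Since $H^{>0}(Y_i,\cO)=0$ for $i=1,2$, we have $Rf_{i*}\cO_Z\cong\cO_{Y_i}$. So $\alpha$ and $\beta$ are embeddings. The projection formula gives
$$\Hom(\beta b,\alpha a)=0,\qquad\alpha^R\beta\cong N.$$
Therefore $\langle\D(Y_1),\D(Y_2)\rangle_N$ has a host in $\fF_m$.

Take $Y_1$ and $Y_2$ to be points, with $E=k$ or $E=k^2$. This shows that $\cE_1$ and $\D(\PP^1)$ have hosts in $\fF_j$ for every $j$. The same then holds for $\cE_0$.

Now consider an arbitrary gluing of $\cA$ and $\cB$. Choose hosts $Y_1,Y_2\in\fF_{m+1}$ of $\cA\otimes\cE_0$ and of $\cB$. By Lemmas \ref{zero} and \ref{extend}, the gluing embeds into $\langle\D(Y_1),\D(Y_2)\rangle_N$ for some $N$ with $[N]=0$. The first paragraph applies.
\end{proof}

\begin{coro}\label{exc}
A category with a full exceptional collection has a host in $\fF_m$ for every $m$.
\end{coro}

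\begin{proof}
Use induction on the length of the collection, for all $m$ at once. The inductive step is Theorem \ref{two} with $\cB=\D(pt)$.
\end{proof}

Each use of Theorem \ref{two} lowers $m$, so starting from $\fF_2$ we can use it only once if we want a Fano host. The next proposition reduces any number of gluings to a single one.

For a category $\cB$, let $\fS(\cB)$ be the class of categories which embed into some gluing
$$\langle\cB\otimes\cE,\ \cE'\rangle,$$
where $\cE$ and $\cE'$ have full exceptional collections. This class contains $\cB$ and $\D(pt)$.

\begin{prop}\label{closed}
Every gluing of two members of $\fS(\cB)$ lies in $\fS(\cB)$.
\end{prop}

\begin{proof}
Let the two members embed into $\langle\cB_i,\cE_i'\rangle$ for $i=1,2$. Here $\cB_i=\cB\otimes\cE_i''$, and $\cE_i'$ and $\cE_i''$ have full exceptional collections. By Lemma \ref{extend}, their gluing embeds into a category
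$$\cD=\langle\cB_1,\cE_1',\cB_2,\cE_2'\rangle.$$
Mutate $\cE_1'$ to the right through $\cB_2$. This exhibits $\cD$ as a gluing of $\langle\cB_1,\cB_2\rangle$ with a category having a full exceptional collection.

By Lemmas \ref{zero} and \ref{orth}, $\langle\cB_1,\cB_2\rangle$ embeds into a gluing of
$$(\cB_1\otimes\cE_0)\oplus\cB_2\simeq\cB\otimes\big((\cE_1''\otimes\cE_0)\oplus\cE_2''\big)$$
with a category having a full exceptional collection. Apply Lemma \ref{extend} once more, and combine the two exceptional collections on the right. This gives $\cD\in\fS(\cB)$.
\end{proof}

\section{Proof of the embedding theorem}

It remains to pass from an identity in $K_0$ to a fully faithful functor.

\begin{prop}\label{dominated}
If $\cA$ is dominated by $\cB$, then $\cA\in\fS(\cB)$.
\end{prop}

\begin{proof}
Let $\cT$ be the strictly full subcategory of the homotopy category of $\Fun(\cA,\cA)$ formed by the functors which factor through a member of $\fS(\cB)$. It is closed under shifts.

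We claim that $\cT$ is closed under cones. Let $\Phi_i:\cA\to\cC_i$ and $\Psi_i:\cC_i\to\cA$ be functors with $\cC_i\in\fS(\cB)$ for $i=1,2$, and let $\varphi:\Psi_1\Phi_1\to\Psi_2\Phi_2$ be a morphism. Let $\cC$ be the category of triples
$$(c_1,\ c_2,\ u:\Psi_1c_1\to\Psi_2c_2),\qquad c_i\in\cC_i.$$
It is the gluing of $\cC_1$ and $\cC_2$ along $\Psi_1^R\Psi_2$, so it lies in $\fS(\cB)$ by Proposition \ref{closed}. The functor $\cone(\varphi)$ is the composite of
$$x\mapsto(\Phi_1x,\Phi_2x,\varphi_x)\qquad\text{and}\qquad(c_1,c_2,u)\mapsto\cone(u).$$
This proves the claim.

Elementary functors factor through $\D(pt)$, so $\cT$ is dense. By the definition of domination, $[\id_\cA]$ is the class of an object of $\cT$. Theorem \ref{thomason} gives $\id_\cA\in\cT$.

Thus $\cA$ is a retract of some $\cC\in\fS(\cB)$. By Lemma \ref{retract}, it embeds into a gluing of $\cC$ with itself. That gluing lies in $\fS(\cB)$ by Proposition \ref{closed}.
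\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{dominated}, $\cA$ embeds into a gluing $\langle\D(Y)\otimes\cE,\cE'\rangle$, where $\cE$ and $\cE'$ have full exceptional collections. Both components have hosts in $\fF_{m+1}$ by Corollary \ref{exc}. Theorem \ref{two} gives a host in $\fF_m$.
\end{proof}

\section{Complete intersections, symmetric products and threefolds}

Let $\fM$ be the class of categories dominated by $\D(Y)$ for some $Y\in\fF_2$. We write $X\in\fM$ when $\D(X)\in\fM$. By Theorem \ref{main}, every such $X$ is a Fano visitor.

\begin{lemm}\label{operations}
The class $\fM$ is closed under tensor products and gluings. A category dominated by a member of $\fM$ lies in $\fM$. In particular, so does a category which embeds into a member of $\fM$.
\end{lemm}

\begin{proof}
Composition and tensor product of functors are bilinear on $K_0$. So domination is transitive and compatible with tensor products. An embedding $\Phi$ satisfies $\Phi^R\Phi\cong\id$.

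The class of the identity of a gluing is the sum of the classes of the two projection functors. Suppose that the components are dominated by $\D(Y_1)$ and $\D(Y_2)$, with $Y_i\in\fF_2$. Both of these embed into $\D(Y_1\times Y_2)$, which therefore dominates the gluing.
\end{proof}

For complete intersections we use the hosts of Kiem, Kim, Lee and Lee \cite{KKLL}.

\begin{prop}\label{ci}
A smooth complete intersection $X\subset\PP^N$ has a host in $\fF_m$ for every $m$.
\end{prop}

\begin{proof}
Let $d_1,\dots,d_c$ be the degrees of the equations, and let $s$ be large. In $\PP^{N+s}$, the variety $X$ is the transversal zero locus of a section of
$$U=\bigoplus_i\cO(d_i)\oplus\cO(1)^{\oplus s}.$$
This section defines a smooth divisor $Y\subset\PP(U)$ in the tautological class $\xi$, and $\D(X)$ embeds into $\D(Y)$ by \cite[Proposition 2.10]{Orl06}. Since $\cO(-\xi)$ has no cohomology on $\PP(U)$, we have $R\Gamma(Y,\cO_Y)=k$.

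Let $h$ be the hyperplane class. The class $\xi-h$ is nef and relatively ample, and
$$-K_Y=(c+s-1)(\xi-h)+\Big(N+c+s-\sum_id_i\Big)h.$$
For $s\gg0$, this is a sum of as many ample divisors as we wish.
\end{proof}

For curves we want to use the embeddings known over $\CC$. We need not check that they survive reduction modulo $p$, because domination does.

\begin{lemm}\label{special}
Let $R$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$ of characteristic zero. Let $\cX$ and $\cY$ be smooth and projective over $R$. If $\D(\cX_{\overline K})$ embeds into $\D(\cY_{\overline K})$, then $\D(\cX_k)$ is dominated by $\D(\cY_k)$.
\end{lemm}

\begin{proof}
After a finite extension of $K$, the kernels of the embedding and of its right adjoint are defined over $K$, and their convolution is $\cO_\Delta$. Extend them to bounded coherent complexes $\Phi,\Psi$ on the regular scheme $\cX\times_R\cY$.

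The class $[\Psi\circ\Phi]-[\cO_\Delta]$ in $K_0(\cX\times_R\cX)$ vanishes on the generic fibre. So it equals $i_*\gamma$ for some class $\gamma$, where $i$ is the inclusion of the special fibre. That fibre has trivial normal bundle, hence $i^*i_*\gamma=0$. Convolution commutes with base change, and we obtain $[\Psi_k\circ\Phi_k]=[\cO_\Delta]$.
\end{proof}

We apply this to the following result. The case $r=2$, $n\leq g-1$ is the subject of \cite{Nar,FK,LN,TT}.

\begin{theo}[Lee--Moon \cite{LM}]\label{LM}
Let $C$ be a smooth complex projective curve of genus at least two, and let $n\geq1$. Then $\D(\Sym^nC)$ embeds into $\D(M)$ for a moduli space $M$ of stable bundles on $C$ of sufficiently large rank $r$, with fixed determinant of degree prime to $r$.
\end{theo}

By the Lefschetz principle, the same holds over every algebraically closed field of characteristic zero.

\begin{prop}\label{curves}
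Let $C$ be a smooth projective curve over $k$. All its symmetric products and its Jacobian lie in $\fM$. If $g\geq2$, every moduli space $M$ of stable bundles on $C$ of coprime rank and degree with fixed determinant lies in $\fF_2$.
\end{prop}

\begin{proof}
If $g\leq1$, then $C$ is a smooth plane curve. Its Jacobian is a point or $C$ itself, and its symmetric products are projective bundles over the Jacobian. Proposition \ref{ci}, Lemma \ref{operations} and Orlov's projective bundle formula \cite{Orl92} give the claim.

Let $g\geq2$. Lift $C$ and the determinant to the ring $R$ of Witt vectors of $k$. The relative moduli space $\cM$ is projective over $R$ \cite{Lan}. It is a fine moduli space, so its special fibre is $M$. It is smooth over $R$, because bundles on a curve are unobstructed and the trace $H^1(\mathcal{E}nd\,V)\to H^1(\cO_C)$ is surjective for every nonzero bundle $V$. Its geometric generic fibre is connected, hence so is $M$.

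By \cite{Ram}, the Picard group of the geometric generic fibre is generated by an ample class $\theta$, and the anticanonical class is $2\theta$. After a finite extension of $R$, the class $\theta$ is defined on the generic fibre and extends uniquely to $\cM$. A relatively ample line bundle on $\cM$ is then a positive multiple of $\theta$. Therefore $\theta|_M$ is ample and $-K_M=2\theta|_M$.

The variety $M$ is rational (cf.\ \cite{KS,Hof}). The groups $H^i(\cO)$ are birational invariants of smooth projective varieties in every characteristic \cite{CR}. So $H^{>0}(M,\cO_M)=0$, and $M\in\fF_2$.

The relative symmetric products of the lifted curve are smooth and projective over $R$. Theorem \ref{LM} and Lemma \ref{special} now give $\Sym^nC\in\fM$ for every $n$. Finally, $\Sym^{2g-1}C$ is a projective bundle over the Jacobian, which therefore lies in $\fM$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
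By Theorem \ref{main}, it suffices to show that all the listed varieties lie in $\fM$.

We start with (2). The initial varieties lie in $\fM$ by Propositions \ref{ci} and \ref{curves}. By \cite{Orl92}, the derived category of a projective bundle is glued from copies of that of the base. The derived category of a blow-up is glued from that of the ambient variety and copies of that of the centre. If $Rf_*\cO_{X'}\cong\cO_X$, then $Lf^*$ is an embedding. Lemma \ref{operations} shows that all four operations preserve $\fM$.

For (1), let $X$ be birational to a product $X_0$ of smooth projective curves and smooth complete intersections, with $\dim X\leq3$. Then $X_0\in\fM$. In every characteristic, a nonzero ideal sheaf on a smooth variety of dimension at most three can be made invertible by finitely many blow-ups of points and smooth curves (cf.\ \cite{Cut}).

Apply this to the base ideal of $X_0\dashrightarrow X$. We obtain a variety $X'$, which lies in $\fM$ by the proof of (2), and a birational morphism $f:X'\to X$. A birational morphism of smooth projective varieties satisfies $Rf_*\cO_{X'}\cong\cO_X$ \cite{CR}. Hence $X\in\fM$.
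\end{proof}

\begin{thebibliography}{99}

\bibitem{Ara} A. Aravena, \emph{Fano visitor problem for K3 surfaces}, preprint.

\bibitem{BBF} M. Bernardara, M. Bolognesi and D. Faenzi, \emph{Homological projective duality for determinantal varieties}, Adv. Math. 296 (2016).

\bibitem{BK} A. Bondal and M. Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR Izv. 35 (1990).

\bibitem{CR} A. Chatzistamatiou and K. R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory 5 (2011).

\bibitem{Cut} S. D. Cutkosky, \emph{Resolution of singularities for 3-folds in positive characteristic}, Amer. J. Math. 131 (2009).

\bibitem{FK} A. Fonarev and A. Kuznetsov, \emph{Derived categories of curves as components of Fano manifolds}, J. London Math. Soc. 97 (2018).

\bibitem{Hof} N. Hoffmann, \emph{Rationality and Poincar\'e families for vector bundles with extra structure on a curve}, Int. Math. Res. Not. (2007).

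\bibitem{KKLL} Y.-H. Kiem, I.-K. Kim, H. Lee and K.-S. Lee, \emph{All complete intersection varieties are Fano visitors}, Adv. Math. 311 (2017).

\bibitem{KL} Y.-H. Kiem and K.-S. Lee, \emph{Fano visitors, Fano dimension and orbifold Fano hosts}, preprint, 2015.

\bibitem{KS} A. King and A. Schofield, \emph{Rationality of moduli of vector bundles on curves}, Indag. Math. 10 (1999).

\bibitem{Kuz} A. Kuznetsov, \emph{Embedding derived categories of Enriques surfaces in derived categories of Fano varieties}, Izv. Math. 83 (2019).

\bibitem{KuL} A. Kuznetsov and V. Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015).

\bibitem{Lan} A. Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. 124 (2004).

\bibitem{LR} N. Lauritzen and A. P. Rao, \emph{Elementary counterexamples to Kodaira vanishing in prime characteristic}, Proc. Indian Acad. Sci. Math. Sci. 107 (1997).

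\bibitem{LM} K.-S. Lee and H.-B. Moon, \emph{Derived categories of symmetric products and moduli spaces of vector bundles on a curve}, arXiv:2309.15412.

\bibitem{LN} K.-S. Lee and M. S. Narasimhan, \emph{Symmetric products and moduli spaces of vector bundles of curves}, preprint, 2021.

\bibitem{Nar} M. S. Narasimhan, \emph{Derived categories of moduli spaces of vector bundles on curves}, J. Geom. Phys. 122 (2017).

\bibitem{Orl92} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992).

\bibitem{Orl06} D. Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. 197 (2006).

\bibitem{Orl16} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).

\bibitem{Ram} S. Ramanan, \emph{The moduli spaces of vector bundles over an algebraic curve}, Math. Ann. 200 (1973).

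\bibitem{Tab} G. Tabuada, \emph{Noncommutative motives}, University Lecture Series 63, Amer. Math. Soc., 2015.

\bibitem{Tev} J. Tevelev, \emph{Braid and phantom}, preprint, 2023.

\bibitem{TT} J. Tevelev and S. Torres, \emph{The BGMN conjecture via stable pairs}, Duke Math. J. 173 (2024).

\bibitem{Tho} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997).

\bibitem{Toe} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

\bibitem{TV} B. To\"en and M. Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem{Tot} B. Totaro, \emph{The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen--Macaulay}, J. Algebraic Geom. 28 (2019).

\bibitem{WW} J. Waldron and J. Witaszek, \emph{An irregular smooth Fano fourfold in positive characteristic}, arXiv:2609.29924.

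\bibitem{Xu} K. Xu, \emph{Moduli of bundles and semiorthogonal decomposition}, arXiv:2512.19948.

\bibitem{XY} K. Xu and S.-T. Yau, \emph{Semiorthogonal decomposition of $\mathrm{D}^b(\mathrm{Bun}_2^L)$}, arXiv:2108.13353.

\end{thebibliography}

\end{document}
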